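# Critical speed of a binary superfluid of light at arbitrary obstacle birefringence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical speed of a two-dimensional miscible binary superfluid flowing past a wide polarization-sensitive disk of arbitrary birefringence. Between the penetrable and impenetrable regimes lies a half-penetrable one, in which the disk expels a single component. For a Kerr nonlinearity and within the incompressible approximation, we obtain the critical speed in closed form in all three regimes. It is set by a sonic point or by the refilling of the disk by an expelled component, and it never exceeds Landau's speed. We then drop the incompressible approximation. For the full hydraulic equations, we prove that the stable flow is unique, is analytic in the incoming velocity, and persists until its local stability margin closes. The critical speed vanishes along two depletion lines, where we prove square-root laws with exact prefactors. We also give the first compressibility correction and extend the incompressible thresholds to saturable media.

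## 1 Introduction

A mixture of two superfluids supports both density and spin waves, so an obstacle that distinguishes its components can dissipate energy through two channels [1]. Such obstacles have been realized in atomic condensates [2]. The same two modes have been observed in a *binary superfluid of light*, whose components are the circular polarizations of a laser beam in a nonlinear medium [3].

For a single component, Frisch, Pomeau, and Rica identified the critical speed past a wide disk with the loss of ellipticity of the stationary flow [4]. Compressibility was later included through Janzen-Rayleigh expansions, for impenetrable [5] and penetrable [6] disks. The critical speed has a minimum when the obstacle height is close to the chemical potential [7]. For flow along a flat step, Kanjo and Takeuchi explained its recovery beyond this minimum by the opening of a gap inside the barrier [8]. For two components, Landau's criterion with unequal velocities was given in Ref. [9]. It was applied numerically in Ref. [10] to a Gaussian obstacle that both components penetrate.

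The closest work is that of Larré, Michel, and Cherroret [11], who treated a wide birefringent disk within the hydraulic and incompressible approximations. They obtained a formula for the impenetrable disk and a plotted critical surface for a triangle of penetrable amplitudes. Outside this triangle, the continuation they considered gave critical speeds above the speeds of sound. They left that region, and the treatment of compressibility, as open problems.

The present study addresses both. The missing region belongs to a *half-penetrable* regime, which extends to arbitrarily strong obstacles. We find the incompressible critical speed in closed form over the whole amplitude plane. We then treat the fully compressible problem, for which we establish a two-component counterpart of the Shiffman-Bers theory of subsonic flow [12,13] and exact asymptotic laws for the critical speed.

Section 2 presents the model and the stability criterion. Section 3 derives the incompressible critical speed, and Sec. 4 deals with compressible flow. Section 5 concludes. Two appendices contain the longer proofs.

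## 2 Model equations

We first recall the hydraulic equations, then classify the obstacles, and finally state the condition for superfluidity.

### 2.1 Binary superfluid

In the units of Ref. [11], the two components obey

$$
i\partial_z\psi_\pm=\Big[-\frac{\nabla^2}{2}+U_\pm\Theta(w-r)+\frac{\rho_\pm+\alpha\rho_\mp}{1+\beta(\rho_++\rho_-)}\Big]\psi_\pm , \tag{1}
$$

with $\rho_\pm=|\psi_\pm|^2$ and $0<\alpha<1$. Far from the disk, both have density $1/2$ and velocity $V_0\hat{\mathbf x}$. We set

$$
\mu_0=\frac{1+\alpha}{1+\beta},\qquad U=U_++U_-\ge0,\qquad u=U_+-U_- ,
$$

and take $u\ge0$ without loss of generality. This covers all repulsive obstacles, and also partly attractive ones down to the purely magnetic case $U=0$. Except in Sec. 3.3, the nonlinearity is of Kerr type ($\beta=0$). Landau's speed is then the spin sound speed $c_{\rm s}=[(1-\alpha)/2]^{1/2}$.

We work throughout in the hydraulic limit $w\gg1$, where quantum pressure is neglected, and measure lengths in units of $w$. Let $D$ be the unit disk, $\mathbf v_\pm=\nabla\phi_\pm$, and $q_\pm=|\mathbf v_\pm|^2$. Wherever the $\pm$ component is present,

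$$
\nabla\cdot(\rho_\pm\mathbf v_\pm)=0,\qquad
\rho_\pm+\alpha\rho_\mp=h_\pm-\frac{q_\pm}{2},\qquad
h_\pm=\frac{\mu_0+V_0^2}{2}-U_\pm\mathbb 1_D . \tag{2}
$$

At $r=1$, a component that enters the disk has continuous potential and normal current. An expelled component has zero normal current.

### 2.2 Penetrability

At rest, the densities $\rho^0_\pm$ minimize the strictly convex function $(\rho_+^2+\rho_-^2)/2+\alpha\rho_+\rho_--\sum_ih_i\rho_i$ under the constraints $\rho_\pm\ge0$. We write $\rho^0_\pm=\eta_\pm/2$ inside the disk and define

$$
\varepsilon_1=(1-\alpha)(\mu_0-U)-(1+\alpha)u,\qquad \varepsilon_2=\mu_0-U+u . \tag{3}
$$

The minimization gives three regimes.

| Regime | Condition | Interior densities |
|---|---|---|
| Penetrable | $\varepsilon_1>0$ | $\eta_\pm=\dfrac{(1-\alpha)(\mu_0-U)\mp(1+\alpha)u}{1-\alpha^2}$ |
| Half-penetrable | $\varepsilon_1<0<\varepsilon_2$ | $\eta_+=0,\quad\eta_-=\varepsilon_2$ |
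| Impenetrable | $\varepsilon_2<0$ | $\eta_+=\eta_-=0$ |

In all cases, $\eta_+\le\eta_-$ and $\eta_+\eta_-\le1$. We call $\varepsilon_1=0$ and $\varepsilon_2=0$ the *depletion lines*. They meet at $(U,u)=(\mu_0,0)$.

The triangle of Ref. [11] is the repulsive part of the first regime. That work regards every obstacle with $U>\mu_0$ as impenetrable, which holds only if $u<U-\mu_0$.

We consider flows in which each component occupies the same domain $\Omega_\pm$ as at rest, either the plane or the exterior of $D$. We require $\mathbf v_\pm-V_0\hat{\mathbf x}$ to be square integrable, bounded, and uniformly Hölder continuous on each side of the circle.

### 2.3 Local stability

The grand-potential density in the frame of the obstacle is the function minimized above, plus $\sum_i\rho_iq_i/2$. Where both components are present, minimizing its second variation over $\delta\rho_\pm$ leaves

$$
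Q(\delta\mathbf v)=\sum_i\rho_i|\delta\mathbf v_i|^2-\sum_{i,j}\chi_{ij}(\mathbf v_i\cdot\delta\mathbf v_i)(\mathbf v_j\cdot\delta\mathbf v_j),\qquad
\chi=\begin{bmatrix}1&\alpha\\ \alpha&1\end{bmatrix}^{-1}. \tag{4}
$$

Splitting $\delta\mathbf v_i$ into parts parallel and perpendicular to $\mathbf v_i$ shows that $Q$ is positive definite if and only if

$$
\mathbb A=\begin{bmatrix}A_+&\alpha\sqrt{q_+q_-}\\ \alpha\sqrt{q_+q_-}&A_-\end{bmatrix}>0,\qquad
A_\pm=(1-\alpha^2)\rho_\pm-q_\pm=H_\pm-\frac{3q_\pm-\alpha q_\mp}{2}. \tag{5}
$$

Here $H_\pm=h_\pm-\alpha h_\mp=(1-\alpha^2)\rho_\pm^0+(1-\alpha)V_0^2/2>0$.

Positivity of $Q$ on plane waves alone is the two-fluid Landau criterion [9], that is, ellipticity of Eqs. (2). It coincides with (5) when $\mathbf v_+$ and $\mathbf v_-$ are collinear, as at all the points examined in Ref. [11]. Otherwise (5) is stronger. We adopt (5), but Eqs. (13) and (18) below hold with either criterion.

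Condition (5) has a convexity property on which much of the paper rests. Set $p_\pm=3H_\mp+\alpha H_\pm$. Since $H_-A_+-H_+A_-=(p_-q_--p_+q_+)/2$, condition (5) is equivalent to

$$
H_-A_++H_+A_->\sqrt{\tfrac14(p_+q_+-p_-q_-)^2+4\alpha^2H_+H_-\,q_+q_-}\;. \tag{6}
$$

The left-hand side is affine in $(q_+,q_-)$. The right-hand side is a norm, because $p_+p_->4\alpha^2H_+H_-$. Hence *the stable states form a convex set in the plane of squared speeds*.

Where a component is absent, Eq. (1) gives it the free-particle spectrum $K^2/2+\Delta_\pm$, with $\Delta_\pm=\alpha\rho_\mp-h_\pm$. If this gap is negative in part of a wide disk, the grand potential is lowered by refilling that part. This is the mechanism found in Ref. [8] for one component. Here the gap also depends on the flow of the other component. Inside a half-penetrable disk, stability therefore requires

$$
2(\rho_--q_-)=\varepsilon_2+V_0^2-3q_->0,\qquad
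2\Delta_+=-\varepsilon_1-(1-\alpha)V_0^2-\alpha q_->0, \tag{7}
$$

and inside an impenetrable disk,

$$
2\Delta_-=-\varepsilon_2-V_0^2>0 . \tag{8}
$$

The *margin* of a flow is the infimum over the plane of the lowest eigenvalue of $\mathbb A$ and of the quantities in (7) and (8), each taken where it applies. A flow is *stable* if its margin is positive. The critical speed is

$$
V_{\rm c}=\inf\{V_0>0:\ \text{no stable flow exists}\}.
$$

Stability at infinity gives $V_{\rm c}\le c_{\rm s}$. From $A_\pm>0$, or from (7), and Eqs. (2), every stable flow satisfies

$$
q_i<\rho_i,\qquad \rho_i\ge\tfrac23\rho_i^0\qquad\text{on }\Omega_i . \tag{9}
$$

## 3 Incompressible flow

As a first step, we follow the prescription of Refs. [4,11]. The velocities are computed with the densities at rest, and are then inserted in the Bernoulli equations and the stability conditions. We denote the resulting critical speed by $V_*$.

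### 3.1 Velocity fields

Each potential solves its own Laplace problem. With $Z=x+iy$, the solution $\mathbf v^0_\pm$ is

$$
v^0_{\pm,x}-iv^0_{\pm,y}=V_0\begin{cases}1-\Lambda_\pm/Z^2,& r>1,\\ k_\pm,& r<1,\end{cases}\qquad
k_\pm=1+\Lambda_\pm=\frac{2}{1+\eta_\pm}. \tag{10}
$$

An expelled component has $k=2$ and only the exterior field. The inequalities on $\eta_\pm$ give $\Lambda_+\ge|\Lambda_-|$.

We now show that the weakest exterior points are the poles $Z=\pm i$. Outside the disk, $H_+=H_-$. With $s=q_++q_-$ and $t=q_+-q_-$, condition (6) becomes

$$
2(1-\alpha)(\mu_0+V_0^2)>(3-\alpha)s+\sqrt{4\alpha^2s^2+3(3-\alpha)(1+\alpha)t^2}\;. \tag{11}
$$

The right-hand side increases with $s$ and with $|t|$. Setting $\zeta=Z^{-2}$, so that $|\zeta|\le1$, we have

$$
\begin{aligned}
s/V_0^2&=2-2(\Lambda_++\Lambda_-)\,{\rm Re}\,\zeta+(\Lambda_+^2+\Lambda_-^2)|\zeta|^2,\\
t/V_0^2&=(\Lambda_+-\Lambda_-)\big[-2\,{\rm Re}\,\zeta+(\Lambda_++\Lambda_-)|\zeta|^2\big].
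\end{aligned}
$$

Both $s$ and $|t|$ are largest at $\zeta=-1$, which proves the claim.

### 3.2 Critical speed

At the poles and inside the disk, $\mathbf v_\pm=k_\pm V_0\hat{\mathbf x}$. Inside a penetrable disk, the matrix (5) is then

$$
2\mathbb A=(1-\alpha^2)\begin{bmatrix}\eta_+&0\\0&\eta_-\end{bmatrix}-V_0^2\begin{bmatrix}b_+&-2\alpha k_+k_-\\-2\alpha k_+k_-&b_-\end{bmatrix},
$$

where $b_\pm=3k_\pm^2-\alpha k_\mp^2-(1-\alpha)$. It is positive exactly when $V_0<\mathcal V(\eta_+,\eta_-)$, with

$$
\frac{1-\alpha^2}{\mathcal V(\eta_+,\eta_-)^2}=\frac12\Big(\frac{b_+}{\eta_+}+\frac{b_-}{\eta_-}\Big)+\sqrt{\frac14\Big(\frac{b_+}{\eta_+}-\frac{b_-}{\eta_-}\Big)^2+\frac{4\alpha^2k_+^2k_-^2}{\eta_+\eta_-}}\;. \tag{12}
$$

At the poles, in any regime, the same matrix applies with $\eta_\pm$ replaced by 1 and $k_\pm$ unchanged. We call the corresponding threshold $V_{\rm p}=\mathcal V(1,1)$. Adding conditions (7) and (8), we obtain

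$$
V_*=\begin{cases}
\min\{V_{\rm p},\ \mathcal V(\eta_+,\eta_-)\},&\text{penetrable},\\[2mm]
\min\Big\{V_{\rm p},\ \sqrt{\dfrac{\varepsilon_2}{3k_-^2-1}},\ \sqrt{\dfrac{-\varepsilon_1}{1-\alpha+\alpha k_-^2}}\Big\},&\text{half-penetrable},\\[4mm]
\min\Big\{\sqrt{\dfrac{1-\alpha^2}{11+5\alpha}},\ \sqrt{-\varepsilon_2}\Big\},&\text{impenetrable}.
\end{cases} \tag{13}
$$

The middle entry of the second line is omitted if $3k_-^2\le1$, which requires a strongly attractive $U_-$.

Equation (13) contains the Kerr results of Ref. [11]. The first entry of the last line is their impenetrable speed, and Eq. (12) is the explicit form of their critical surface. At their simulated point $\alpha=0.41$, $U/\mu_0=0.6475$, $u/\mu_0=0.07375$, it gives $0.139$, to be compared with their value $0.14$.

Equation (13) also resolves two difficulties noted in that work. First, $s\ge2V_0^2$ at the poles, with equality only in the absence of an obstacle. Condition (11) then gives $V_*\le V_{\rm p}<c_{\rm s}$ for every nonzero obstacle. Second, $V_*$ is continuous and tends to zero on *both* sides of each depletion line. The apparent jump at $U=\mu_0$ thus disappears within hydraulic theory, once refilling is taken into account.

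As an illustration, take $\alpha=0.41$ and an obstacle acting on one polarization only ($u=U$). The speed $V_*$ starts from $c_{\rm s}\simeq0.543$ and vanishes at $U=0.295\mu_0$. It recovers to $0.271$ at $U\simeq0.318\mu_0$ and stays at that value for all larger $U$.

### 3.3 Saturable nonlinearity

For $\beta>0$ and $U_\pm\ge0$, introduce $n_\pm=\rho_\pm/[1+\beta(\rho_++\rho_-)]$. The Bernoulli equations and the gaps take their Kerr form in these variables. The depletion lines are therefore still given by Eq. (3), and the table of Sec. 2.2 now gives $2n_\pm$. The factors $k_\pm$ follow from $\eta_\pm=2n_\pm/[1-\beta(n_++n_-)]$. With these $k_\pm$, the two refilling thresholds in (13) are unchanged.

To find the sonic thresholds, let $N_\pm=n_\pm+\alpha n_\mp=h_\pm-q_\pm/2$. For collinear flow along $x$, a characteristic with unit normal $\boldsymbol\nu$ satisfies $\det[\partial N_i/\partial\rho_j-\nu_x^2\delta_{ij}q_i/\rho_i]=0$. The flow becomes sonic when $\nu_x^2=1$ is a root, that is, when

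$$
\big[n_+(1-\beta N_+)-q_+\big]\big[n_-(1-\beta N_-)-q_-\big]=n_+n_-(\alpha-\beta N_+)(\alpha-\beta N_-). \tag{14}
$$

With $q_\pm=k_\pm^2V_0^2$, this is a cubic equation for $V_0^2$, to be solved at the poles and inside a penetrable disk. Inside a half-penetrable disk it is replaced by $q_-=n_-(1-\beta n_-)$.

For $\beta>0$ we test only these locations, so the thresholds are necessary conditions. When the right-hand side of (14) is negative, the discriminant condition of Ref. [11] must also be checked.

The poles matter even for penetrable disks, for which Ref. [11] tests only the interior. At $u=0$, the flow speed is the same at both locations, and the squared density sound speed is $N[1-2\beta N/(1+\alpha)]$. Its derivative at $N=\mu_0/2$ is $(1-\beta)/(1+\beta)$. For $\beta>\max\{1,2\alpha/(1-\alpha)\}$, where the density mode is the slower one, a weak obstacle thus raises the interior sound speed, and the poles become sonic first.

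## 4 Compressible flow

We return to the Kerr case and treat Eqs. (2) without further approximation. The amplitudes $(U,u)$ lie off the depletion lines.

### 4.1 Superfluid branch

The scalar theory of subsonic flow [12,13] uses maximum principles or the convexity of the subsonic velocities, neither of which is available for the mixture. We use the convexity in $(q_+,q_-)$ instead.

Consider two stable states $\mathbf v$ and $\mathbf v'$ at the same point. Denote their differences by $\delta$ and their means by a bar. Equations (2) give $\delta\rho_i=-\sum_j\chi_{ij}\bar{\mathbf v}_j\cdot\delta\mathbf v_j$, so that

$$
\sum_i\delta(\rho_i\mathbf v_i)\cdot\delta\mathbf v_i=\sum_i\bar\rho_i|\delta\mathbf v_i|^2-\sum_{i,j}\chi_{ij}(\bar{\mathbf v}_i\cdot\delta\mathbf v_i)(\bar{\mathbf v}_j\cdot\delta\mathbf v_j).
$$

The densities are affine in $q_\pm$. Hence $\bar\rho_\pm$ are the densities of the state with squared speeds $\bar q_\pm=(q_\pm+q'_\pm)/2$, which is stable by (6). Since $|\bar{\mathbf v}_i|^2\le\bar q_i$, we can write $\bar{\mathbf v}_i=\lambda_i\tilde{\mathbf v}_i$ with $|\tilde{\mathbf v}_i|^2=\bar q_i$ and $0\le\lambda_i\le1$. Denoting by $\tilde Q$ the form (4) of the state $\tilde{\mathbf v}$, we get

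$$
\sum_i\delta(\rho_i\mathbf v_i)\cdot\delta\mathbf v_i=\tilde Q(\lambda_+\delta\mathbf v_+,\lambda_-\delta\mathbf v_-)+\sum_i\bar\rho_i(1-\lambda_i^2)|\delta\mathbf v_i|^2\ge c\sum_i|\delta\mathbf v_i|^2 . \tag{15}
$$

States with margin at least $m$ form a compact set, so for a given obstacle $c>0$ depends only on $m$. The same argument, with $\chi=1$, applies where only one component is present.

For two stable flows with the same $V_0$, the continuity equations imply that the integral of the left-hand side of (15) vanishes. The two flows therefore coincide. Appendix A shows that a stable flow can be continued analytically in $V_0$ over an interval whose length depends only on its margin. Starting from the fluid at rest, we arrive at the following result.

*Off the depletion lines, $V_{\rm c}>0$. For each $V_0<V_{\rm c}$ there is exactly one stable flow, and it is real-analytic in $V_0$. Its margin tends to zero as $V_0\to V_{\rm c}$.*

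The last statement holds because a margin bounded below along a sequence would allow continuation past $V_{\rm c}$. The branch therefore cannot end at a fold or a singularity while the local criterion still holds strictly.

In the impenetrable regime, the exterior problem does not involve $U$ or $u$, and uniqueness forces $\phi_+=\phi_-$. By (11), this scalar flow is stable outside the disk when

$$
(3+\alpha)\max q<(1-\alpha)(\mu_0+V_0^2). \tag{16}
$$

Let $V_\infty(\alpha)>0$ be the first speed at which (16) fails. Then, exactly,

$$
V_{\rm c}=\min\{V_\infty(\alpha),\sqrt{-\varepsilon_2}\}. \tag{17}
$$

### 4.2 Depletion laws

Near a depletion line, the critical speed is small and the exterior flow is nearly incompressible. A dilute component inside the disk may still be close to sonic, so the incompressible approximation is not valid there in any obvious way. What saves it is that a uniform interior flow solves the compressible equations exactly, while a dilute component barely acts back on the exterior. Appendix B turns this observation into a proof of the following laws.

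*Let $(U,u)$ tend to a point of a depletion line other than $(\mu_0,0)$, and set $k=2/(1+\varepsilon_2)$. The critical speed of the fully compressible flow obeys*

$$
\begin{aligned}
V_{\rm c}^2&\sim\frac{\varepsilon_1}{11+\alpha-\alpha k^2}\quad(\varepsilon_1\to0^+),&\qquad
V_{\rm c}^2&\sim\frac{-\varepsilon_1}{1-\alpha+\alpha k^2}\quad(\varepsilon_1\to0^-),\\
V_{\rm c}^2&\sim\frac{\varepsilon_2}{11}\quad(\varepsilon_2\to0^+),&
V_{\rm c}^2&=-\varepsilon_2\quad(\varepsilon_2\to0^-),
\end{aligned} \tag{18}
$$

*where $\sim$ means that the ratio tends to one.*

In particular, $V_{\rm c}/V_*\to1$, so Eq. (13) is asymptotically exact on both sides of both lines. On each line, the two denominators add up to 12, whatever the interaction constant and the point approached.

### 4.3 Janzen-Rayleigh correction

The potentials are odd and analytic in $V_0$. The Janzen-Rayleigh series $\phi_i=V_0(\phi_i^{(0)}+V_0^2\phi_i^{(1)}+\cdots)$ therefore converges at small $V_0$, and its analytic continuation gives the flow up to $V_{\rm c}$. We compute its first correction by the method used for one component in Refs. [5,6].

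Define

$$
a_i=\sum_j\chi_{ij}\Lambda_j,\qquad g_i=\sum_j\chi_{ij}\Lambda_j^2 .
$$

Let $d_i=\sum_j\chi_{ij}(k_j^2-1)$ in the penetrable regime, $d_-=k_-^2-1$ in the half-penetrable regime, and $d_i=0$ for an expelled component.

We drop the index $i$ and denote the polar angle by $\vartheta$. To first order, $2\rho=\eta-V_0^2d$ inside. Outside, $2\rho=1-V_0^2\sigma$ with $\sigma=-2ar^{-2}\cos2\vartheta+gr^{-4}$. Thus $\phi^{(1)}$ is harmonic inside, and outside it obeys

$$
\nabla^2\phi^{(1)}=\nabla\sigma\cdot\nabla\phi^{(0)}=\frac{4a}{r^3}\cos3\vartheta-4\Big[\frac{a\Lambda+g}{r^5}-\frac{g\Lambda}{r^7}\Big]\cos\vartheta .
$$

The solution is

$$
\phi^{(1)}=\begin{cases}
\Big[\dfrac{C_1}{r}-\dfrac{a\Lambda+g}{2r^3}+\dfrac{g\Lambda}{6r^5}\Big]\cos\vartheta+\Big[\dfrac{C_3}{r^3}-\dfrac{a}{2r}\Big]\cos3\vartheta,&r>1,\\[3mm]
B_1r\cos\vartheta+B_3r^3\cos3\vartheta,&r<1 .
\end{cases}
$$

Continuity of the potential fixes $C_1$ and $C_3$ in terms of $B_1$ and $B_3$. Continuity of the current reads

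$$
\partial_r\phi^{(1)}\big|_{1^+}-\sigma(1-\Lambda)\cos\vartheta=\eta\,\partial_r\phi^{(1)}\big|_{1^-}-kd\cos\vartheta ,
$$

and yields $B_1=\tfrac k2(a+g\Lambda/3+kd)$ and $B_3=-ka\Lambda/6$. In all three regimes, the velocity at the poles is therefore

$$
v_i=k_iV_0\big[1+\kappa_iV_0^2+O(V_0^4)\big],\qquad
\kappa_i=\frac{k_i(a_i+d_i)}{2}+\frac{g_i\Lambda_i}{6}. \tag{19}
$$

As a check, set $\alpha=u=0$ and truncate $q$ at the same order. We recover the critical Mach numbers $0.390$ (impenetrable) and $0.442$ ($\eta=1/2$) tabulated in Ref. [6].

The corrected pole threshold follows from Eq. (12) with $k_i$ replaced by $k_i(1+\kappa_iV_0^2)$. For $\alpha=0.41$, it lowers the impenetrable plateau from $0.252$ to $0.240$, and the plateau at $u=U$ from $0.271$ to $0.248$. These are estimates from a truncated series. The value $0.27$ simulated in Ref. [11] for an impenetrable disk of radius $w=10$ is higher than both impenetrable estimates, which suggests that finite-size effects remain important at that radius.

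The truncation is controlled in the impenetrable regime as $\alpha\to1$. The symmetric flow depends only on $V_0^2/(1+\alpha)$, which is then small at threshold. Inserting $\kappa=7/[6(1+\alpha)]$ in (16) gives

$$
V_\infty=\sqrt{\frac{1-\alpha^2}{11+5\alpha}}\,\Big[1-\frac{7}{96}(1-\alpha)+O\big((1-\alpha)^2\big)\Big]. \tag{20}
$$

## 5 Conclusion and outlook

We have determined the critical speed of a binary superfluid past a wide disk of arbitrary birefringence. Within the incompressible approximation, Eq. (13) covers the whole amplitude plane, including the half-penetrable regime. For the compressible Kerr fluid, we have shown that $V_{\rm c}$ is the end point of a unique analytic branch of stable flows, and we have derived the exact results (17), (18), and (20). Since it vanishes on the depletion lines, the critical speed can be switched off and restored by tuning the birefringence alone.

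Several questions remain. We have no closed form for the compressible critical speed at generic amplitudes, and we have not excluded stable flows at speeds above $V_{\rm c}$. Our proofs do not cover saturable media. Finally, $V_{\rm c}$ is an energetic threshold of the hydraulic theory. It does not give the rate of dissipation, and it ignores modes bound to the edge of the disk. At finite $w$, quantum pressure is expected to turn its zeros into finite minima, as it does for one component [6,8].

## Appendix A: Continuation of stable flows

### A.1 Local continuation

Let $X_\gamma$ be the space of pairs of gradient fields on $\Omega_\pm$ that are square integrable and of class $C^\gamma$, with finite norm, on each side of the circle. Write $\mathbf v_i=\mathbf v_i^0+\mathbf e_i$, with $\mathbf v_i^0$ given by (10). The continuity equations and matching conditions are equivalent to

$$
\int_{\Omega_i}(\rho_i\mathbf v_i-\rho_i^0\mathbf v_i^0)\cdot\nabla f=0 \tag{A.1}
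$$

for all $f$ with square-integrable gradient. The field in parentheses is a polynomial in $(V_0,\mathbf e)$ with values in $L^2\cap C^\gamma$. At a stable flow, the linearization in $\mathbf e$ is the coercive form $\int Q$, which the Lax-Milgram theorem inverts in $L^2$.

We use the following Schauder estimate [14]. Let $\nabla\cdot(\mathcal A\nabla f)=\nabla\cdot F$ be a uniformly elliptic system in a ball $B$, with $\mathcal A$ and $F$ of class $C^\gamma$ on each side of a smooth interface. Then, on each side,

$$
\|\nabla f\|_{C^\gamma(B/2)}\le C\big(\|F\|_{C^\gamma(B)}+\|\nabla f\|_{L^2(B)}\big).
$$

An expelled component is reduced to this setting by flattening the circle and reflecting. In the half-penetrable case, one applies the estimate to the triple $f_+(x,|y|)$, $f_-(x,y)$, $f_-(x,-y)$.

The linearization is thus invertible on $X_\gamma$. The analytic implicit function theorem continues the flow as a stable flow, over an interval of $V_0$ controlled by its margin and its $X_\gamma$ norm.

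### A.2 Uniform bound

It remains to bound this norm in terms of a lower bound $m$ on the margin. The exponent $\gamma$ and all constants below may depend on $m$. The velocities are bounded by (5) and (7).

For the $L^2$ bound, apply (15) outside the disk to the flow and to the uniform incoming state. After integration, the left-hand side reduces to a bounded integral over the circle. Hence $\|\mathbf e\|_{L^2}\le C$.

For the Hölder bound, we use the standard hole-filling method [15]. A rotated flow solves the same local equations. Let $\omega$ be the difference between the potentials of a flow and of its rotation by an angle $\theta$, so that $|\omega|\le C|\theta|$ near the circle. Test the difference of the equations with $\omega$ minus its mean on an annulus, multiplied by a squared cutoff. Inequality (15) and Poincaré's inequality give, for balls centered on the circle,

$$
\int_{B_R}|\nabla\omega|^2\le C\int_{B_{2R}\setminus B_R}|\nabla\omega|^2 .
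$$

The same test at unit scale bounds the left-hand side by $C\theta^2$. Iteration gives $\int_{B_R}|\nabla\omega|^2\le C\theta^2R^{2\gamma}$ for some $\gamma>0$.

Letting $\theta\to0$ controls $\nabla\partial_\vartheta\phi_i$. On each side of the circle, the equations can be solved for $\partial_r^2\phi_i$, because $Q$ is positive on radial variations. For balls that avoid the circle, translations replace rotations. We obtain $\int_{B_R}|\nabla^2\phi|^2\le CR^{2\gamma}$ on each side, and Morrey's lemma [15] gives the required $C^\gamma$ bound.

## Appendix B: Proof of the depletion laws

The last law in (18) follows from (17). In each of the other three cases, let $W^2$ be the right-hand side of (18) and put $V_0=\nu W$. We call a component *dilute* if it is present in $D$ with $\eta_i\to0$. This is the $+$ component as $\varepsilon_1\to0^+$ and the $-$ component as $\varepsilon_2\to0^+$. In both cases, $\eta_i$ is of order $W^2$.

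The decisive quantity inside the disk is, respectively,

$$
G=\begin{cases}
\varepsilon_1+(1-\alpha)V_0^2-3q_++\alpha q_-,&\varepsilon_1\to0^+,\\
-\varepsilon_1-(1-\alpha)V_0^2-\alpha q_-,&\varepsilon_1\to0^-,\\
\varepsilon_2+V_0^2-3q_-,&\varepsilon_2\to0^+ .
\end{cases} \tag{B.1}
$$

The first line is $2A_+$, and the others are the quantities in (7). On the incompressible field, $G=[1-\nu^2+o(1)]|\varepsilon|$, where $\varepsilon$ is the parameter that tends to zero.

### B.1 Existence for $\nu\le\nu_0<1$

If no component is dilute, the implicit function theorem at $V_0=0$ applies with uniform constants. It gives $\mathbf v=\mathbf v^0+O(V_0^3)$ in $X_\gamma$.

Otherwise, we first eliminate the dilute component inside $D$. Let $\rho^*$, of order $W^2$, be its Bernoulli density on the field $\mathbf v^0$. Fix the boundary values of its potential and the potential of the other component, both close to their incompressible values. Measure velocities in units of $V_0$ and divide the interior continuity equation by $\rho^*$.

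The result is a Dirichlet problem whose polynomial nonlinearity has bounded coefficients. For unperturbed data, the uniform flow solves it exactly. Its linearization is $(1-M^2)\partial_x^2+\partial_y^2$, where $1-M^2$ is a fixed positive multiple of $G/\rho^*$. This quantity is bounded below for $\nu\le\nu_0$. The implicit function theorem therefore solves the problem uniformly. The resulting current is divergence-free, depends smoothly on the data, and is $O(W^2V_0)$.

After substitution, the remaining equations, divided by $V_0$, are Laplace problems with a Neumann condition for the dilute component. They are perturbed by terms whose size and Lipschitz constant in $X_\gamma$ are $O(W^2)$. The contraction principle gives $\mathbf v=\mathbf v^0+O(W^2V_0)$.

In all three cases, $G=[1-\nu^2+o(1)]|\varepsilon|>0$ throughout the disk. The other diagonal stability conditions hold with a margin of order one. The off-diagonal entry of $\mathbb A$ is $O(W^2)$, so its square is negligible compared with $A_+A_-$. The flow is thus stable, and $\liminf V_{\rm c}/W\ge1$.

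### B.2 Nonexistence for $\nu>1$

Fix $\nu>1$, and suppose that stable flows exist along a sequence with $W\to0$. Set

$$
\mathcal E^2=\sum_i\int_{\Omega_i}\rho_i|\mathbf e_i|^2,\qquad \delta\rho_i=\rho_i-\rho_i^0 .
$$

By (9), we have $|\mathbf v_i|\le\sqrt{\rho_i}$ and $|\delta\rho_i|\le\rho_i$. Also, $|\mathbf v_i^0|\le2V_0\le C\sqrt{\rho_i}$, since $\rho_i^0$ is at least of order $W^2$ on $\Omega_i$. Consequently,

$$
\big|q_i-|\mathbf v_i^0|^2\big|\le C\sqrt{\rho_i}\,|\mathbf e_i| ,
$$

and the Bernoulli equations give $\|\delta\rho_i\|_{L^2}\le C(\mathcal E+V_0^2)$.

Testing (A.1) with the potential of $\mathbf e_i$ gives $\int\rho_i|\mathbf e_i|^2=-\int\delta\rho_i\,\mathbf v_i^0\cdot\mathbf e_i$. We apply the Cauchy-Schwarz inequality, using $\rho_i\ge1/3$ outside the disk and $\delta\rho_i^2/\rho_i\le|\delta\rho_i|$ inside:

$$
\mathcal E^2\le4V_0^2\sum_i\int\frac{\delta\rho_i^2}{\rho_i}\le CV_0^2\big[(\mathcal E+V_0^2)^2+\mathcal E+V_0^2\big].
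$$

For small $V_0$, this implies $\mathcal E\le CV_0^2$.

Let $\langle\cdot\rangle$ denote the average over $D$. The mean $\langle\mathbf e_i\rangle$ depends only on the boundary values of the potential. By the trace inequality, it is bounded by the exterior $L^2$ norm of $\mathbf e_i$, which is $O(V_0^2)$. Every component present in the disk therefore satisfies

$$
\langle q_i\rangle\ge|\langle\mathbf v_i\rangle|^2=k_i^2V_0^2+O(V_0^3).
$$

For a component that is not dilute, $\mathcal E$ also controls $\|\mathbf e_i\|_{L^2(D)}$, so that $\langle q_i\rangle=k_i^2V_0^2+O(V_0^3)$.

In (B.1), the squared speed of a dilute component always has a negative coefficient. It follows that

$$
\langle G\rangle\le[1-\nu^2+o(1)]|\varepsilon|<0 ,
$$

which contradicts stability. Hence $\limsup V_{\rm c}/W\le1$, and (18) is proved.

This argument uses only (7) and $A_\pm>0$. The latter follows from Landau's criterion for a plane wave along $\mathbf v_\pm$, so (18) holds for either criterion of Sec. 2.3.
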